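\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{tool}{Tool}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\low}{low}
\let\leq\leqslant
\let\geq\geqslant
\advance\parskip3pt

\begin{document}
\title{Reachability labels and chain separators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{posets, reachability labeling, path separators, tree-width, boolean dimension}

\begin{abstract}
A reachability labeling encodes a poset by giving each element a short string,
so that whether $x\leq y$ can be read from the strings of $x$ and $y$. If the
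cover graph can be cut recursively by removing a bounded number of elements,
then $O(\log n)$ bits suffice. If it can be cut by removing a bounded number of
chains, then $O(\log^2 n)$ bits suffice; this is the method behind Thorup's
scheme for planar digraphs. We prove that the second bound is nearly optimal:
$\Omega((\log n/\log\log n)^2)$ bits are necessary, even if every separator is
a single chain and the cover graph has maximum degree three. The boolean
dimension of such posets can be $(\log n)^{1-o(1)}$, close to the maximum over
all posets. We also show that the optimal label length for tree-width $k$ is
$\Theta(k\log(n/k))$.
\end{abstract}
\maketitle

\section{Introduction}

A basic way to encode a partially ordered set, or \emph{poset}, is to
distribute its description among its elements. A \emph{labeling scheme} of
\emph{length} $\ell$ for a family of posets is a function
$f\colon\set{0,1}^\ell\times\set{0,1}^\ell\to\set{0,1}$, called the
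\emph{decoder}, such that every poset $P$ in the family has a labeling
$L\colon P\to\set{0,1}^\ell$ with
\[
x\leq y \Longleftrightarrow f(L(x),L(y))=1
\]
for all $x,y\in P$. No efficiency is required of $f$. For the reachability
orders of acyclic digraphs, these are the usual reachability labeling schemes.
All logarithms in this paper are binary.

The \emph{boolean dimension} of $P$, introduced by Ne\v{s}et\v{r}il and
Pudl\'ak~\cite{NP89}, is the least $d$ for which there are $d$ linear orders on
the elements of $P$ and a boolean function that computes whether $x\leq y$ in
$P$ from the $d$ comparisons of $x$ with $y$. Once the function is known, the
positions in these orders serve as labels of length $d\lceil\log n\rceil$,
where $n=|P|$. Every poset on $n$ elements has boolean dimension
$O(\log n)$~\cite{NP89}. Much of the work in this area is directed at the
following two questions, see~\cite{FMM20}.

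\begin{problem}\label{prob:planar}
Do planar posets have bounded boolean dimension? Do planar digraphs have
reachability labels of length $O(\log n)$?
\end{problem}

Felsner, M\'esz\'aros and Micek~\cite{FMM20} obtained both conclusions for
cover graphs of bounded tree-width. Joret, Micek, Pilipczuk and
Walczak~\cite{JMPW} bounded the boolean dimension for bounded clique-width, and
Blake, Micek and Trotter~\cite{BMT} did so for posets with a planar cover graph
and a least element. For all planar digraphs, Thorup~\cite{Th04} gave labels of
length $O(\log^2 n)$. He uses planarity to reduce to digraphs that can be split
recursively into balanced pieces by deleting a bounded number of directed
paths. A vertex then records where it can enter, and from where it can be
reached on, each of $O(\log n)$ such paths. For a centralized data structure,
Holm, Rotenberg and Thorup~\cite{HRT15} later removed one logarithmic factor
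from the space.

The settings of \cite{FMM20} and \cite{Th04} have a natural common
generalization. Let the \emph{chain-width} of a poset $P$ be the least $k$ such
that the cover graph of $P$ has a tree-decomposition in which every bag is a
union of at most $k$ chains of $P$. Thorup's argument gives labels of length
$O(k\log^2n)$ for chain-width $k$. A chain interacts with the rest of the poset
in a very simple way, so one may hope that it behaves like a single element and
that $O(\log n)$ bits suffice for fixed $k$.

Our main result is that this is false, and that almost all of the second
logarithmic factor is needed.

\begin{theorem}\label{thm:main}
Every labeling scheme for the posets with at most $n$ elements, chain-width at
most $2$, and cover graphs of maximum degree at most $3$ has length
\[
\Omega\left(\frac{\log^2 n}{(\log\log n)^2}\right).
\]
\end{theorem}

The posets in the proof come from digraphs that can be split recursively into
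balanced pieces by deleting \emph{one} directed path at a time. Thus Thorup's
bound is optimal, up to a factor $(\log\log n)^2$, among all schemes that rely
only on directed path separators. These posets are also causal orders, in the
sense of Lamport~\cite{La78}, of processes that exchange messages along the
edges of a tree. So the same lower bound holds for timestamps that capture
causality in tree networks, even if they are assigned after the whole execution
is known.

Section~6 of~\cite{FMM20} contains posets of chain-width $2$ and boolean
dimension $\Omega(\log\log\log n)$. Our construction nearly reaches the upper
bound $O(\log n)$ that holds for all posets.

\begin{theorem}\label{thm:bdim}
There are posets with at most $n$ elements, chain-width at most $2$, and cover
graphs of maximum degree at most $3$ whose boolean dimension is
$\Omega(\log n/(\log\log n)^2)$.
\end{theorem}

The method also determines how the label length depends on tree-width. A poset
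is \emph{universal} for a family if it contains every member as an induced
subposet. A universal poset $U$ gives a labeling scheme of length
$\lceil\log|U|\rceil$.

\begin{theorem}\label{thm:tw}
Let $k\geq5$ and $n\geq2k$. For the posets with at most $n$ elements and cover
graphs of tree-width at most $k$, the optimal label length and the logarithm of
the least size of a universal poset are both $\Theta(k\log(n/k))$. Moreover,
there are posets with cover graphs of tree-width at most $k$ and boolean
dimension $\Omega(k)$.
\end{theorem}

We do not resolve Problem~\ref{prob:planar}. Theorems~\ref{thm:main}
and~\ref{thm:bdim} show that a positive answer must use more about planarity
than the existence of path separators.

There are only $2^{O(n\log n)}$ posets in Theorem~\ref{thm:main}, so counting
them cannot give more than $\Omega(\log n)$. We count at many scales and add up
the results. This idea goes back to the lower bound of Gavoille, Peleg,
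P\'erennes and Raz~\cite{GPPR04} for distance labels in trees, and our
Tool~\ref{tool:entropy} is an entropy form of it. The new difficulty is that a
query returns only one bit, and that the relation between two chains is
monotone. We have to hide independent bits in monotone functions so that the
same small sets of elements can read them at all levels of the tree at once. We
arrange this with the Chinese remainder theorem, which is used in a similar
spirit in Halton's evenly distributed point sets~\cite{Ha60}.

The paper is arranged as follows. Section~\ref{sec:prelim} contains definitions
and two tools. In Section~\ref{sec:setup} we construct a random poset, and in
Section~\ref{sec:lower} we use it to prove Theorems~\ref{thm:main}
and~\ref{thm:bdim}. In Section~\ref{sec:universal} we show that the upper
bounds are attained by universal posets. Section~\ref{sec:tw} completes the
proof of Theorem~\ref{thm:tw}.

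\section{Preliminaries}\label{sec:prelim}

\subsection{Tree-decompositions}

Elements $x<y$ are adjacent in the \emph{cover graph} of a poset if no element
lies strictly between them. If the poset is the reachability order of an
acyclic digraph, then its cover graph is a subgraph of the underlying graph of
that digraph.

A \emph{tree-decomposition} of a graph $G$ assigns a \emph{bag}
$B_t\subseteq V(G)$ to each node $t$ of a tree, so that every edge lies in some
bag and the bags containing any given vertex form a nonempty subtree. The graph
has \emph{tree-width} at most $k$ if this can be done with bags of size at most
$k+1$. We use the following standard fact. For every tree-decomposition and
every $Y\subseteq V(G)$, there is a bag $B$ such that $Y\setminus B$ splits
into two sets of size at most $2|Y|/3$ with no edge between them.

In a rooted tree, the \emph{meet} of two nodes is their common ancestor
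farthest from the root.

\subsection{Entropy}

All random variables take finitely many values. We write $H$ for Shannon
entropy and $I$ for mutual information. We use subadditivity of conditional
entropy and the identity
\[
I(U;V\mid W)=H(U\mid W)-H(U\mid V,W)=H(V\mid W)-H(V\mid U,W).
\]
A \emph{sign} is a uniformly random element of $\set{-1,+1}$.

\subsection{Tools}

The first tool adds up the information that labels reveal at different scales.

\begin{tool}[Accumulation]\label{tool:entropy}
Let $\Pi_1,\dots,\Pi_q$ be partitions of a finite set $X$, each refining the
next. Let a finite family of independent signs be partitioned into
$\Sigma_1,\dots,\Sigma_q$. Let $L_x$, for $x\in X$, be random variables with at
most $2^\ell$ values each, and let $F$ be a random variable with at most $2^c$
values. Suppose that for each $j$ and each block $B\in\Pi_j$ there is a fixed
set of $r_j(B)$ signs in $\Sigma_j$ whose values are determined by $F$, by
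$(L_x)_{x\in B}$, and by the signs in $\Sigma_1\cup\dots\cup\Sigma_{j-1}$. Then
\[
\ell\,|X|+c\,|\Pi_1|\ \geq\ \sum_{j=1}^q\sum_{B\in\Pi_j}r_j(B).
\]
\end{tool}

\begin{proof}
Let $W_B$ be the tuple consisting of $F$ and $(L_x)_{x\in B}$, and let $Z_j$ be
the tuple of all signs in $\Sigma_1\cup\dots\cup\Sigma_j$. Put
\[
\Phi_j=\sum_{B\in\Pi_j}H(W_B\mid Z_{j-1})\quad(1\leq j\leq q),
\qquad \Phi_{q+1}=0.
\]
Then $\Phi_1\leq\ell|X|+c|\Pi_1|$. For $B\in\Pi_j$ we have
\[
H(W_B\mid Z_{j-1})-H(W_B\mid Z_j)=I(W_B;\Sigma_j\mid Z_{j-1})\geq r_j(B),
\]
because $W_B$ and $Z_{j-1}$ determine $r_j(B)$ signs that are independent of
each other and of $Z_{j-1}$. Every block of $\Pi_{j+1}$ is a union of blocks of
$\Pi_j$, so subadditivity gives $\sum_{B\in\Pi_j}H(W_B\mid Z_j)\geq\Phi_{j+1}$;
for $j=q$ this is trivial. Hence $\Phi_j-\Phi_{j+1}\geq\sum_{B\in\Pi_j}r_j(B)$,
and we sum over $j$.
\end{proof}

The second tool turns a tree of monotone functions into a poset of chain-width
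at most~$2$.

\begin{tool}[Realization]\label{tool:real}
Let $T$ be a rooted tree with set of leaves $A$ and at most $h$ nodes on each
path from the root to a leaf. Let $x\colon A\to\R$ be injective. For each node
$t$ let $\varphi_t\colon\R\to\R$ be nondecreasing, and suppose that
$\varphi_t\leq\varphi_{t'}$ pointwise whenever $t$ is the parent of $t'$. Then
there is a poset with at most $4h|A|$ elements, chain-width at most $2$, and
cover graph of maximum degree at most $3$, containing distinct elements
$u_a,v_a$ for $a\in A$, such that for all distinct leaves $a,b$ with meet $t$,
\[
u_a\leq v_b\Longleftrightarrow x(a)\leq\varphi_t(x(b)).
\]
\end{tool}

\begin{proof}
For each leaf $a$ and each node $t$ on the path from the root to $a$, including
both ends, create vertices $u(t,a)$ and $v(t,a)$. Give them the \emph{keys}
\[
\bigl(x(a),\,0,\,-\depth(t),\,x(a)\bigr)
\quad\text{and}\quad
\bigl(\varphi_t(x(a)),\,1,\,\depth(t),\,x(a)\bigr),
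\]
respectively. Keys are compared lexicographically, and the first entry is
called the \emph{time}. The vertices with a given first argument $t$ have
distinct keys. Join them into a directed path $C_t$ in increasing order of
keys. Since $\varphi_t$ is nondecreasing, $v(t,a)$ precedes $v(t,b)$ on $C_t$
exactly when $x(a)<x(b)$. Whenever $t$ is the parent of $t'$ and both lie on
the path to $a$, add the arcs
\[
u(t',a)\to u(t,a)\qquad\text{and}\qquad v(t,a)\to v(t',a).
\]
Keys increase along all arcs, where for the last kind we use
$\varphi_t\leq\varphi_{t'}$. So the resulting digraph is acyclic.

Let $a\neq b$ be leaves with meet $t$. If $x(a)\leq\varphi_t(x(b))$, then
$u(t,a)$ precedes $v(t,b)$ on $C_t$, and there is a directed path from $u(a,a)$
through these two vertices to $v(b,b)$.

Conversely, let $Q$ be a directed path from $u(a,a)$ to $v(b,b)$, and let
$t=t_0,t_1,\dots,t_r=b$ be the path in $T$ from $t$ to $b$. Then $Q$ meets
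every $C_{t_j}$. For $j<r$, after its last vertex in $C_{t_j}$ the path $Q$
must move to $C_{t_{j+1}}$. Hence this last vertex is $v(t_j,c_j)$ for some
leaf $c_j$, and the next vertex is $v(t_{j+1},c_j)$. Put $c_r=b$. The vertex
$v(t_{j+1},c_j)$ occurs on $Q$ no later than $v(t_{j+1},c_{j+1})$, so
$x(c_j)\leq x(c_{j+1})$. Time does not decrease along $Q$, and therefore
\[
x(a)\leq\varphi_t(x(c_0))\leq\varphi_t(x(b)).
\]

All in-degrees and out-degrees are at most $2$. Replace each vertex $w$ by an
arc $w^-\to w^+$, where $w^-$ takes the incoming arcs of $w$ and $w^+$ takes
the outgoing ones. This doubles the number of vertices, makes the maximum
degree at most $3$, and keeps each $C_t$ a directed path. Take the reachability
order, with $u_a=u(a,a)^-$ and $v_a=v(a,a)^+$. Let the bag of a node $t'$ with
parent $t$ be $C_t\cup C_{t'}$, and let the bag of the root be its own path.
These bags form a tree-decomposition, so the chain-width is at most $2$.
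\end{proof}

Deleting $C_t$ splits this digraph according to the components of $T-t$.
Repeatedly choosing $t$ as a weighted centroid gives the separation by single
directed paths that was mentioned in the introduction. For the interpretation
as a causal order, read $C_t$ as the sequence of events of a process $t$, and
the remaining arcs as messages.

\section{The proof setup}\label{sec:setup}

Fix an integer $m\geq1$ and put $M=2m+2$. The construction has $m$
\emph{levels} $i\in\set{1,\dots,m}$ and $m$ \emph{scales}
\[
s\in S=\set{m+2,\dots,2m+1}.
\]
Each pair of a level and a scale will contribute $1/8$ of a bit to the lower
bound.

Let $p_1<\dots<p_M$ be the first $M$ primes greater than $6M$. We have
$p_{k+1}<2p_k$ by Bertrand's postulate and $p_M=O(M\log M)$ by Chebyshev's
estimates. For $0\leq i\leq s\leq M$ write
\[
N(i,s)=p_{i+1}p_{i+2}\cdots p_s .
\]
Let $A=\prod_{k=1}^M\set{0,\dots,p_k-1}$. The \emph{position} $x(a)\in[0,1)$ of
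$a\in A$ is the fractional part of $\sum_{k=1}^M a_k/p_k$.

\begin{lemma}\label{lem:grid}
Let $a\in A$ and $0\leq i\leq s\leq M$. As $a'$ ranges over the elements of $A$
that agree with $a$ outside the coordinates $i+1,\dots,s$, the position $x(a')$
takes every value in
\[
[0,1)\cap\Bigl(x(a)+\frac{1}{N(i,s)}\,\Z\Bigr)
\]
exactly once. In particular, $x$ is injective.
\end{lemma}

\begin{proof}
Put $N=N(i,s)$. By the Chinese remainder theorem, the sum
$\sum_{k=i+1}^s a'_kN/p_k$ takes every residue modulo $N$ exactly once. Divide
by $N$ and add the contribution of the fixed coordinates.
\end{proof}

Next we define a rooted tree $T$ with set of leaves $A$. The path from the root
to a leaf $a$ consists of the root, the nodes $t_1(a),\dots,t_m(a)$, and $a$,
where
\[
t_i(a)=\bigl(a_1,\dots,a_{i-1},\lfloor a_i/2\rfloor\bigr).
\]
This defines a tree, since $t_{i+1}(a)$ determines $t_i(a)$. We call $t_i(a)$ a
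node of level $i$. The following is immediate:
\begin{equation}\label{eq:meet}
\begin{gathered}
\text{if $a_k=b_k$ for all $k<i$, $a_i$ is even, and $b_i=a_i+1$,}\\
\text{then the meet of $a$ and $b$ is $t_i(a)$.}
\end{gathered}
\end{equation}

Each level reads real numbers in its own number system. For a level $i$, every
$z\in[0,1)$ has a unique expansion
\[
z=\sum_{k=i+1}^M\frac{d_k}{N(i,k)}+\rho,
\qquad d_k\in\set{0,\dots,p_k-1},\quad 0\leq\rho<\frac1{N(i,M)}.
\]
We call $d_{i+1},\dots,d_M$ the \emph{$i$-digits} of $z$. The usual order on
$[0,1)$ is the lexicographic order of the tuples $(d_{i+1},\dots,d_M,\rho)$. We
say that $z$ is \emph{$i$-good} if $1\leq d_k\leq p_k-3$ for all $k>i$. An
$i$-good number satisfies
\begin{equation}\label{eq:nowrap}
z<1-\frac{2}{p_{i+1}}<1-\frac1{p_i}.
\end{equation}
Comparison with a geometric series gives, for $i<r\leq M$,
\begin{equation}\label{eq:tail}
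\sum_{k=r+1}^{M}\frac1{N(i,k)}<\frac1{N(i,r)}.
\end{equation}

We now make the random choices. For each level $i$, each node $t$ of level $i$,
each scale $s\in S$, and each sequence $(d_{i+1},\dots,d_s)$ with
$0\leq d_k<p_k$, take an independent sign $\sigma_{t,s}(d_{i+1},\dots,d_s)$.
Let $\Sigma_s$ be the family of all signs of scale $s$. For a node $t$ of level
$i$ and an $i$-good number $z$ with $i$-digits $d_k$, define
\[
g_t(z)=z+\sum_{s\in S}\frac{\sigma_{t,s}(d_{i+1},\dots,d_s)}{N(i,s+1)} .
\]
Put $\eta=2/p_m^3$.

\begin{lemma}\label{lem:mono}
For every choice of the signs and every node $t$ of level $i$, there is a
nondecreasing function $\psi_t\colon\R\to\R$ that agrees with $g_t$ on the
$i$-good numbers and satisfies $|\psi_t(z)-z|\leq\eta$ for all $z$.
\end{lemma}

\begin{proof}
The map $g_t$ changes each digit $d_{s+1}$, $s\in S$, by $\pm1$. On $i$-good
numbers this causes no carries, so the other digits and the remainder $\rho$
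stay the same. The amount added to a digit depends only on the earlier digits
of $z$. Let $z<z'$ be $i$-good, and consider the first entry in which their
tuples differ. Up to and including this entry, the same amounts are added to
both tuples. Hence $g_t(z)<g_t(z')$.

By \eqref{eq:tail} and $i\leq m$ we have $|g_t(z)-z|<2/N(i,m+3)<\eta$. So
\[
\psi_t(z)=\sup\bigl(\set{z-\eta}\cup
\set{g_t(z')\mid z'\leq z,\ z'\text{ is $i$-good}}\bigr)
\]
has the required properties.
\end{proof}

For a node $t$ of level $i$ let
\[
\varphi_t(y)=\psi_t(y-1/p_i).
\]
Let $\varphi_t(y)=y-1$ for the root and $\varphi_t(y)=y+1$ for the leaves. All
these functions are nondecreasing. At level $i$ the value $\varphi_t(y)$ is
within $\eta$ of $y-1/p_i$, and in particular it lies between $y-1$ and $y+1$.
For $i<m$ we have
\[
\frac1{p_i}-\frac1{p_{i+1}}\geq\frac1{p_m^2}\geq2\eta .
\]
Thus $\varphi_t\leq\varphi_{t'}$ whenever $t$ is the parent of $t'$.

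For a choice $\sigma$ of all the signs, let $P_\sigma$ be the poset given by
the Realization Tool (Tool~\ref{tool:real}). It has chain-width at most $2$,
its cover graph has maximum degree at most $3$, and
\begin{equation}\label{eq:size}
|P_\sigma|\leq4(m+2)|A|=2^{O(m\log(m+1))}.
\end{equation}

\section{The lower bound for Theorem~\ref{thm:main}}\label{sec:lower}

Let $X=\set{u_a,v_a\mid a\in A}$, regarded as a common subset of all the posets
$P_\sigma$. For $s\in S$, let $\Pi_s$ be the partition of $X$ in which the
block of $u_a$ and $v_a$ is determined by $(a_{s+1},\dots,a_M)$. Each block of
$\Pi_s$ has $2N(0,s)$ elements, and each of these partitions refines the next.

Call $a\in A$ a \emph{probe of level $i$} if $a_i$ is even, $a_i<p_i-1$, and
$x(a)$ is $i$-good. For such a probe and a scale $s$, let
\[
\tau(i,a,s)=\sigma_{t_i(a),s}(d_{i+1},\dots,d_s),
\]
where the $d_k$ are the $i$-digits of $x(a)$. Neither the set of probes nor the
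choice of this member of $\Sigma_s$ depends on the values of the signs.

The next lemma is the heart of the proof. The signs of the earlier scales move
a position by a multiple of $1/N(i,s)$, and a block of $\Pi_s$ contains an
element that compensates for this move exactly. This holds for all levels $i$
at the same time.

\begin{lemma}\label{lem:read}
Let $a$ be a probe of level $i$, let $s\in S$, and let $B$ be the block of
$\Pi_s$ that contains $u_a$. Then the value of $\tau(i,a,s)$ is determined by
the restriction of $P_\sigma$ to $B$ and the signs of scales less than $s$.
\end{lemma}

\begin{proof}
Put $z=x(a)$ and $t=t_i(a)$. Let $b\in A$ be obtained from $a$ by increasing
$a_i$ by one. By \eqref{eq:nowrap} we have $x(b)=z+1/p_i$, and so
\[
\varphi_t(x(b))=\psi_t(z)=g_t(z).
\]
The number
\[
z^*=z+\sum_{s'\in S,\ s'<s}\frac{\tau(i,a,s')}{N(i,s'+1)}
\]
is determined by the signs of scales less than $s$. It lies in $[0,1)$ because
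$z$ is $i$-good, and $z^*-z$ is a multiple of $1/N(i,s)$. By
Lemma~\ref{lem:grid} there is a unique $a^*\in A$ that agrees with $a$ outside
the coordinates $i+1,\dots,s$ and has $x(a^*)=z^*$.

Both $a^*$ and $b$ agree with $a$ in all coordinates greater than $s$, so
$u_{a^*}$ and $v_b$ belong to $B$. By \eqref{eq:meet}, the meet of $a^*$ and
$b$ is $t$. Therefore $u_{a^*}\leq v_b$ in $P_\sigma$ if and only if
\[
0\leq g_t(z)-z^*=\frac{\tau(i,a,s)}{N(i,s+1)}
+\sum_{s'\in S,\ s'>s}\frac{\tau(i,a,s')}{N(i,s'+1)} .
\]
By \eqref{eq:tail}, this holds if and only if $\tau(i,a,s)=+1$.
\end{proof}

\begin{lemma}\label{lem:count}
Every level has at least $|A|/4$ probes. For fixed $s\in S$ and $B\in\Pi_s$,
different pairs $(i,a)$, where $a$ is a probe of level $i$ and $u_a\in B$, give
different members $\tau(i,a,s)$ of $\Sigma_s$.
\end{lemma}

\begin{proof}
There are $(p_i-1)/2$ admissible values of $a_i$. Once $a_1,\dots,a_i$ are
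fixed, Lemma~\ref{lem:grid} with $s=M$ shows that every sequence of $i$-digits
occurs for exactly one $a$. So the fraction of probes of level $i$ in $A$ is
\[
\frac12\Bigl(1-\frac1{p_i}\Bigr)\prod_{k>i}\Bigl(1-\frac3{p_k}\Bigr)
\geq\frac12\Bigl(1-\frac{3M}{p_1}\Bigr)\geq\frac14 .
\]

For the second statement, we recover $(i,a)$ from $B$ and the indices of the
sign. The node $t_i(a)$ determines $i$ and, since $a_i$ is even, also
$a_1,\dots,a_i$. The block determines $a_{s+1},\dots,a_M$. By
Lemma~\ref{lem:grid}, the positions of the remaining candidates for $a$ differ
pairwise by at least $1/N(i,s)$. Hence at most one of them has the given digits
$d_{i+1},\dots,d_s$.
\end{proof}

The boolean function in the definition of boolean dimension may depend on the
poset. For this reason we prove the lower bound for a large set of decoders
rather than a single one.

\begin{proposition}\label{prop:lower}
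Let $\mathcal F$ be a set of at most $2^{2^m}$ decoders for labels of length
$\ell$. If every $P_\sigma$ has a correct labeling for some decoder in
$\mathcal F$, then $\ell\geq m^2/8-1$.
\end{proposition}

\begin{proof}
For each $\sigma$ fix a decoder $F$ and a labeling $L$. For random $\sigma$,
the decoder and the labels $L_x=L(x)$, $x\in X$, are random variables. The
decoder and the labels of a block $B$ determine the restriction of $P_\sigma$
to $B$. By Lemmas~\ref{lem:read} and~\ref{lem:count}, the Accumulation Tool
(Tool~\ref{tool:entropy}) applies to the partitions $\Pi_s$ and the families
$\Sigma_s$, $s\in S$, with $c=2^m$ and
\[
r_s(B)=\bigl|\set{(i,a)\mid a\text{ is a probe of level $i$ and }u_a\in B}\bigr|.
\]
For each of the $m$ scales we have $\sum_{B\in\Pi_s}r_s(B)\geq m|A|/4$. The
blocks of the first partition have $2N(0,m+2)\geq2^m$ elements, so
$c\,|\Pi_{m+2}|\leq|X|$. As $|X|=2|A|$, we obtain
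\[
2(\ell+1)|A|\geq m^2|A|/4. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bdim}]
By \eqref{eq:size}, there is a constant $\gamma>0$ such that for all large $n$
and $m=\lfloor\gamma\log n/\log\log n\rfloor$, every $P_\sigma$ has at most $n$
elements. Proposition~\ref{prop:lower} with a single decoder gives
Theorem~\ref{thm:main}.

Let $d$ be the largest boolean dimension of a poset $P_\sigma$. If $d>m$, then
Theorem~\ref{thm:bdim} follows. Otherwise, represent each $P_\sigma$ by exactly
$d$ linear orders, repeating one if necessary, and label each element by its
$d$ positions. These labels have length $d\lceil\log n\rceil$. The decoder is
specified by one of the $2^{2^d}\leq2^{2^m}$ boolean functions of $d$
variables. Proposition~\ref{prop:lower} yields
\[
d\geq\frac{m^2/8-1}{\lceil\log n\rceil}
=\Omega\left(\frac{\log n}{(\log\log n)^2}\right). \qedhere
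\]
\end{proof}

\section{A connection to universal posets}\label{sec:universal}

A labeling scheme does not in general give a universal poset, because the
decoder need not be transitive on the set of all labels. For the family of all
posets on $n$ elements, labels of length $n/4+o(n)$ are optimal~\cite{BEGS},
and it is conjectured that universal posets achieve the same
exponent~\cite{BGS}; see also~\cite{BGN}. Here we observe that the separator
labels of Thorup~\cite{Th04} can be ordered transitively at no extra cost. For
tree-width, labels of this kind are also mentioned in~\cite[Section~5]{FMM20}.

\begin{proposition}\label{prop:upper}
Let $n\geq k\geq1$, $w\geq1$ and $D=\lceil\log_{3/2}(n/k)\rceil$. Consider the
posets with at most $n$ elements whose cover graphs have a tree-decomposition
with every bag a union of at most $k$ chains, each with at most $w$ elements.
This family has a universal poset with at most $2^{D+1}(w+1)^{2k(D+1)}$
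elements.
\end{proposition}

\begin{proof}
A \emph{label} $\lambda$ consists of a binary word of length at most $D$,
called its \emph{address}, and of two numbers
\[
\low_e(\lambda)\in\set{0,\dots,w},\qquad \up_e(\lambda)\in\set{1,\dots,w+1}
\]
for each of its \emph{slots} $e$. The slots of $\lambda$ are the pairs $(t,j)$,
where $t$ is a prefix of the address and $1\leq j\leq k$. They are ordered by
the length of $t$ and then by $j$. The number of labels is at most the stated
bound. If two labels share a slot, then they share all earlier slots.

A common slot $e$ of $\lambda$ and $\mu$ is a \emph{witness} for
$(\lambda,\mu)$ if $\up_e(\lambda)\leq\low_e(\mu)$, and if
\[
\low_{e'}(\lambda)\leq\low_{e'}(\mu)\quad\text{and}\quad
\up_{e'}(\lambda)\leq\up_{e'}(\mu)
\]
hold for $e'=e$ and for all earlier slots $e'$. Write $\lambda\preceq\mu$ if
$\lambda=\mu$ or there is a witness for $(\lambda,\mu)$.

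This relation is transitive. Indeed, given witnesses for $(\lambda,\mu)$ and
$(\mu,\nu)$, let $e$ be the earlier of these two slots of $\mu$. It is a slot
of all three labels, and the displayed inequalities compose up to $e$.
Depending on which witness $e$ is, we have
\[
\up_e(\lambda)\leq\low_e(\mu)\leq\low_e(\nu)\quad\text{or}\quad
\up_e(\lambda)\leq\up_e(\mu)\leq\low_e(\nu).
\]
So $e$ is a witness for $(\lambda,\nu)$. Let $U$ be the poset obtained by
identifying labels that are related in both directions.

Now let $P$ be in the family. We define sets $Y_t\subseteq P$ for binary words
$t$, starting with all of $P$ for the empty word. If $|Y_t|\leq k$, put
$S_t=Y_t$ and stop. Otherwise choose a bag $B$ such that $Y_t\setminus B$
splits into sets $Y_{t0},Y_{t1}$ of size at most $2|Y_t|/3$ with no cover edge
between them, and put $S_t=Y_t\cap B$. All words used have length at most $D$,
and the sets $S_t$ partition $P$. Split each $S_t$ into $k$ possibly empty
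chains $K_{t,1},\dots,K_{t,k}$ with at most $w$ elements each.

The label $\lambda(x)$ of $x\in P$ has as its address the word $t$ with
$x\in S_t$. For a slot $e$ whose chain $K_e$ is $c_1<c_2<\cdots$, let $\low_e$
be the largest $q$ with $c_q\leq x$ in $P$, or $0$ if there is none. Let
$\up_e$ be the least $q$ with $x\leq c_q$ in $P$, or $w+1$ if there is none.

Suppose $x\leq y$, and take a chain of covers from $x$ to $y$. It is connected
in the cover graph, so there is a word $t$ such that the chain lies in $Y_t$
and meets $S_t$, say in $K_{t,j}$. Both $\low$ and $\up$ are nondecreasing
along the order of $P$, so $(t,j)$ is a witness for $(\lambda(x),\lambda(y))$.
Conversely, a witness for $(\lambda(x),\lambda(y))$ gives an element $c_q$ with
$x\leq c_q\leq y$. Such a witness also exists when $\lambda(x)=\lambda(y)$,
namely the slot whose chain contains $x$. Thus $x\leq y$ if and only if
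$\lambda(x)\preceq\lambda(y)$, and $P$ embeds into $U$.
\end{proof}

With $w=n$, this gives universal posets of size $2^{O(k\log^2n)}$ for
chain-width $k$. Together with Theorem~\ref{thm:main}, it shows that for every
fixed $k\geq2$ the optimal label length and the logarithm of the least size of
a universal poset are both $(\log n)^{2-o(1)}$. We do not know whether the
remaining factor $(\log\log n)^2$ can be removed.

\section{Posets of tree-width $k$ that need long labels}\label{sec:tw}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
The upper bounds follow from Proposition~\ref{prop:upper} with $k+1$ chains and
$w=1$.

For the lower bounds, let $r=\lfloor(k+1)/6\rfloor$ and $h\geq1$. For every
binary word $t$ of length at most $h$ and every $i\in\set{1,\dots,r}$, take two
elements $u(t,i)$ and $v(t,i)$. For every word $t$ of length less than $h$,
take $r^2$ independent signs $\sigma_t(i,j)$ and the relations
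\begin{align*}
u(tc,i)&<u(t,i)\quad\text{and}\quad v(t,i)<v(tc,i)
&&\text{for $c\in\set{0,1}$ and all $i$},\\
u(t0,i)&<v(t1,j)&&\text{whenever $\sigma_t(i,j)=+1$}.
\end{align*}
They generate a poset with fewer than $4r2^h$ elements. For each word $t$ of
length less than $h$, the elements with first argument $t$, $t0$ or $t1$ form a
bag of size $6r\leq k+1$. These bags form a tree-decomposition, so the cover
graph has tree-width at most $k$. If $a$ and $b$ are words of length $h$ that
begin with $t0$ and $t1$, respectively, then
\[
u(a,i)\leq v(b,j)\Longleftrightarrow\sigma_t(i,j)=+1 .
\]

Let $X$ be the set of elements whose word has length $h$. For $1\leq s\leq h$,
let $\Pi_s$ partition $X$ according to the last $h-s$ letters of the word, and
let $\Sigma_s$ consist of the signs $\sigma_t(i,j)$ with $t$ of length $s-1$. A
block of $\Pi_s$ has $2r2^s$ elements, and its words have all possible prefixes
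of length $s$. So the order on the block determines all $r^22^{s-1}$ signs in
$\Sigma_s$, which is $r/4$ signs per element. Suppose that all these posets
have labelings of length $\ell$ with decoders from a set of size at most $2^c$.
Then the Accumulation Tool (Tool~\ref{tool:entropy}) gives
\begin{equation}\label{eq:tw}
\ell+c\geq rh/4 .
\end{equation}

Take $h=\lfloor\log(n/k)\rfloor$. Since $4r\leq k$, the posets have at most $n$
elements, and \eqref{eq:tw} with $c=0$ gives $\ell=\Omega(k\log(n/k))$. The
same lower bound follows for the logarithm of the size of a universal poset.

Finally, suppose that all posets with cover graphs of tree-width at most $k$
have boolean dimension at most $d$. Then \eqref{eq:tw} holds for every $h$,
with $\ell=d(h+\lceil\log 4r\rceil)$ and $c=2^d$. Dividing by $h$ and letting
$h$ tend to infinity, we get $d\geq r/4=\Omega(k)$.
\end{proof}

\begin{thebibliography}{99}

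\bibitem{BGS}
J.~Balogh, R.~I. Garcia, and M.~Sales.
\newblock Even smaller universal posets.
\newblock arXiv:2607.12980, 2026.

\bibitem{BGN}
P.~Bastide, C.~Groenland, and R.~Nenadov.
\newblock Smaller universal posets.
\newblock arXiv:2509.17820, 2025.

\bibitem{BMT}
H.~S. Blake, P.~Micek, and W.~T. Trotter.
\newblock Boolean dimension and dim-boundedness: Planar cover graph with a zero.
\newblock arXiv:2206.06942, 2022.

\bibitem{BEGS}
M.~Bonamy, L.~Esperet, C.~Groenland, and A.~Scott.
\newblock Optimal labelling schemes for adjacency, comparability, and
reachability.
\newblock In {\em Proceedings of STOC}, 2021. arXiv:2012.01764.

\bibitem{FMM20}
S.~Felsner, T.~M\'esz\'aros, and P.~Micek.
\newblock Boolean dimension and tree-width.
\newblock {\em Combinatorica}, 40:655--677, 2020. arXiv:1707.06114.

\bibitem{GPPR04}
C.~Gavoille, D.~Peleg, S.~P\'erennes, and R.~Raz.
\newblock Distance labeling in graphs.
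\newblock {\em J. Algorithms}, 53(1):85--112, 2004.

\bibitem{Ha60}
J.~H. Halton.
\newblock On the efficiency of certain quasi-random sequences of points in
evaluating multi-dimensional integrals.
\newblock {\em Numer. Math.}, 2:84--90, 1960.

\bibitem{HRT15}
J.~Holm, E.~Rotenberg, and M.~Thorup.
\newblock Planar reachability in linear space and constant time.
\newblock In {\em Proceedings of FOCS}, 2015.

\bibitem{JMPW}
G.~Joret, P.~Micek, M.~Pilipczuk, and B.~Walczak.
\newblock Cliquewidth and dimension.
\newblock arXiv:2308.11950, 2023.

\bibitem{La78}
L.~Lamport.
\newblock Time, clocks, and the ordering of events in a distributed system.
\newblock {\em Comm. ACM}, 21(7):558--565, 1978.

\bibitem{NP89}
J.~Ne\v{s}et\v{r}il and P.~Pudl\'ak.
\newblock A note on Boolean dimension of posets.
\newblock In {\em Irregularities of Partitions}, pages 137--140. Springer, 1989.

\bibitem{Th04}
M.~Thorup.
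\newblock Compact oracles for reachability and approximate distances in planar
digraphs.
\newblock {\em J. ACM}, 51(6):993--1024, 2004.

\end{thebibliography}
\end{document}
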